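\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\title[A Short Proof of the Bedford--Diller Theorem]
{A Short Proof of the Bedford--Diller Theorem on Birational Surface Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction}
\noindent Let $f:X\to X$ be a bimeromorphic self-map of a compact,
connected K\"ahler surface, and write $I^+$ and $I^-$ for the finite sets
where $f$ and $f^{-1}$ are indeterminate. Diller and Favre [DF] proved that
finitely many blowups of $X$ suffice to separate the orbits of these sets:
\begin{equation}\label{AS}
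f^{-n}I^+\cap f^mI^-=\emptyset\qquad\text{for all } n,m\ge0.
\end{equation}
We take (\ref{AS}) as given, and we suppose that the spectral radius $\rho$
of $f^*$ on $H^{1,1}(X)$ exceeds $1$. There are then canonical positive,
closed $(1,1)$-currents $\mu^+$ and $\mu^-$, which are multiplied by $\rho$
under pullback by $f$ and $f^{-1}$ respectively. We scale them so that their
classes have intersection number $1$.

The product $\mu^+\wedge\mu^-$ was first studied in cases where, near each
point, one of the factors has a bounded potential. These include polynomial
automorphisms [BS1, BS2], automorphisms of K3 surfaces [C], and birational
maps for which the two orbits in (\ref{AS}) have disjoint closures [Dil2].
Bedford and Diller [BD] allowed the orbits to approach each other, provided
that they do not do so too quickly:
\begin{equation}\label{BD}
\sum_{n\ge0}\rho^{-n}\log\dist(f^nI^-,I^+)>-\infty.
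\end{equation}
This condition can fail [Fav], but it holds on a suitable model whenever $X$
is projective and $f$ is defined over a number field [JR]. Our purpose is to
give a short proof of the main result of [BD], in the following form.

\begin{mainthm}
Suppose that $\rho>1$ and that (\ref{AS}) and (\ref{BD}) hold. Then the local
potentials of $\mu^\pm$ are integrable with respect to $\mu^\mp$, and
$\mu:=\mu^+\wedge\mu^-$ is an $f$-invariant, mixing probability measure which
charges no proper analytic subset of $X$. The function $\log\norm{Df}$ belongs
to $L^1(\mu)$, the Lyapunov exponents $\chi^\pm$ of $\mu$ exist and are finite,
and
$$
\chi^-\le-\frac{\log\rho}{2}<0<\frac{\log\rho}{2}\le\chi^+.
$$
Thus $\mu$ is hyperbolic of saddle type.
\end{mainthm}

The bound obtained in [BD], by means of Pesin theory, is $(\log\rho)/8$. The
optimal constant $1/2$ is not new. Dujardin [Duj] obtained it on rational
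surfaces from the laminar structure of $\mu^\pm$. It also follows from De
Th\'elin's inequalities [DT] once the entropy of $\mu$ is known; this is the
route taken in [DV] for birational maps of $\mathbf{P}^k$. Existence and
mixing of $\mu$ were proved under weaker hypotheses in [DG] and [DDG], but
those hypotheses are not designed to give integrability of $\log\norm{Df}$.

We derive the properties of $\mu$ from a single inequality,
\begin{equation}\label{key}
\left|\int\varphi\,\mu-\int\varphi\,\omega^\pm\wedge\mu^\mp\right|
\le C\left(\int d\varphi\wedge d^c\varphi\wedge\mu^\mp\right)^{1/2},
\end{equation}
where $\omega^\pm$ is a smooth form cohomologous to $\mu^\pm$. The energy on the
right goes back to [BT]. Its use in this problem, its scaling under $f$, and
estimates of the type (\ref{key}) are due to Bedford and Diller; see [DS] for
a related use of Sobolev norms. Two steps, which we have not found in the
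literature, account for the brevity of the proof.

The first is an explicit minorant for the potential $g^+$ of $\mu^+$:
\begin{equation}\label{minorant}
g^+(x)\ge -C+C\sum_{p\in I^+}\sum_{n\ge0}\rho^{-n}\log\dist(x,f^{-n}p).
\end{equation}
The energy of each logarithm is controlled by a Newtonian potential, and
(\ref{key}) follows by comparison. We need no convergence theory for the energy
seminorm and no analysis of Lelong numbers, nor do we need the contraction of
curves carried out in [BD, \S4].

The second step is to apply (\ref{key}) to a function of a Birkhoff sum, where
[BD, \S6] uses bump functions on small balls. This gives
$\int\log\norm{Df^n}\,\mu\ge\frac n2\log\rho$ directly, without Pesin charts,
laminar currents or entropy.

Our proof of mixing follows the scheme of [BS2] and [BD], and the uniqueness
argument inside it is of the kind used in [Sib] and [Gue] to show that Green
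currents are extremal. We give that argument in full. Apart from textbook
material and the regularization of quasi-psh functions, the only input from
elsewhere is the construction of $\mu^\pm$ in [DF].

Section 1 contains estimates for a single iterate of $f$, and in \S2 we sum
them along orbits to obtain (\ref{minorant}). We bound the energy of $g^+$ in
\S3. In \S4 we define $\mu$ and prove (\ref{key}) and invariance. Mixing is
treated in \S5 and the exponents in \S6.

\section{Pullbacks and Potentials}
\noindent Fix a K\"ahler form $\beta$ on $X$. The letter $C$ denotes a positive
constant which may change from line to line. A \emph{thin} set is a proper
analytic subset of $X$. We embed $X$ smoothly in a Euclidean space, with
diameter at most $1$, and use the chordal distance $|x-y|$. It is comparable to
the K\"ahler distance, so condition (\ref{BD}) is unaffected. Put
$$
\lambda(x,y)=\lambda_y(x):=-\log|x-y|\ge0,\qquad
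\ell^\pm:=1+\sum_{p\in I^\pm}\lambda_p .
$$

Let $S$ be a positive, closed $(1,1)$-current, with trace measure
$\sigma_S=S\wedge\beta$ and mass $\norm S=\sigma_S(X)$. We write
$S=\alpha_S+dd^cu_S$, where $\alpha_S$ is the harmonic form in the class $\{S\}$
and $u_S$ is quasi-psh with $\int u_S\,\beta^2=0$. Both terms depend linearly on
$S$. We use the following standard facts (see [Dem], [GZ], and [BK] for (c)).
\begin{itemize}
\item[(a)] $\norm{\alpha_S}_{C^2}$, $\norm{u_S}_{L^1}$ and $\sup u_S$ are at
most $C\norm S$.
\item[(b)] If $S_n\to S$, then $u_S\ge\limsup u_{S_n}$ at every point (Hartogs).
\item[(c)] $u_S$ is the decreasing limit of smooth functions $u_k$ with
$dd^cu_k\ge-A\beta$, where $A$ is independent of $k$.
\item[(d)] If $\sigma_S$ charges an irreducible curve $Z$, then $S\ge c[Z]$ for
some $c>0$ (Siu). In particular $u_S=-\infty$ on $Z$.
\end{itemize}
We will also use that a pluriharmonic function on the complement of a finite
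subset of $X$ extends to $X$, and so is constant.

\begin{lem}\label{jensen}
For all $S$ and all $a\in X$ we have $\sigma_S(\{a\})=0$ and
$$
\int\lambda_a\,\sigma_S\le C\norm S,\qquad
\int|x-a|^{-2}\,\sigma_S(x)\le C(\norm S+|u_S(a)|).
$$
\end{lem}

\begin{proof}
Using a finite atlas, we work in a coordinate ball of fixed radius $r_0$
centered at $a$, on which $S=dd^cu$ with $|u-u_S|\le C\norm S$. By the
Lelong--Jensen formula,
$\nu(r):=r^{-2}\int_{\|z\|<r}S\wedge dd^c\|z\|^2$ increases with $r$, and
$\int_0^{r_0}\nu(r)\,dr/r$ is a fixed multiple of $M-u(a)$, where
$M\le C\norm S$ is the mean of $u$ on the sphere $\|z\|=r_0$. The monotonicity
gives $\sigma_S(\|z\|<r)\le C\norm Sr^2$, and hence the first two assertions. The
formula for the integral gives the third, by Fubini's Theorem.
\end{proof}

Let $\pi_1:\Gamma\to X$ be a composition of point blowups over $I^+$ such that
$\pi_2=f\circ\pi_1$ is holomorphic. The current $f^*S:=\pi_{1*}\pi_2^*S$ is
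positive and closed, depends linearly on $S$, and has class $f^*\{S\}$. Off
$I^+$ it is obtained by composing local potentials with $f$. Condition
(\ref{AS}) gives $(f^n)^*=(f^*)^n$ for $n\ge0$, and likewise for $f^{-1}$. The
currents $\mu^\pm$ are defined by the following result.

\begin{thm}[{[DF, \S\S5--6]}]\label{DF}
Suppose that (\ref{AS}) holds and $\rho>1$. There are positive, closed
$(1,1)$-currents $\mu^\pm$, whose classes $\theta^\pm$ satisfy
$\theta^+\cdot\theta^-=1$, such that $(f^{\pm1})^*\mu^\pm=\rho\mu^\pm$ and
$$
\lim_{n\to\infty}\rho^{-n}(f^{\pm n})^*\alpha=(\{\alpha\}\cdot\theta^\mp)\,\mu^\pm
$$
for every smooth, closed, real $(1,1)$-form $\alpha$.
\end{thm}

We write $\mu^\pm=\omega^\pm+dd^cg^\pm$, with $\omega^\pm=\alpha_{\mu^\pm}$ and
$g^\pm=u_{\mu^\pm}$, and we set $\sigma^\pm=\mu^\pm\wedge\beta$. The next lemma
collects what we need about the singularities of $f$. Similar estimates appear
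in [BD, \S1].

\begin{lem}\label{onestep}
There is a constant $B$ such that for every $x\notin I^+$:
\begin{itemize}
\item[(i)] $\log\norm{D_xf}\le B\ell^+(x)$;
\item[(ii)] $\lambda(x,y)\le\lambda(fx,y')+B\ell^+(x)$ for every point $(y,y')$ of
the graph of $f$;
\item[(iii)] $u_{f^*S}(x)\ge u_S(fx)-B\norm S\ell^+(x)$ for every positive, closed
$S$.
\end{itemize}
The same statements hold with $f^{-1}$, $I^-$, $\ell^-$ in place of $f$, $I^+$,
$\ell^+$.
\end{lem}

\begin{proof}
Let $E_i$ be the exceptional curves of $\pi_1$, and let $s_i$ be a section of
$\mathcal O(E_i)$ defining $E_i$, with hermitian norm $|s_i|\le1$. Each $E_i$ is
smooth, and the Lipschitz map $\pi_1$ sends it into $I^+$. Hence
\begin{equation}\label{si}
0\le-\log|s_i|\le C\,\ell^+\circ\pi_1 .
\end{equation}
The Jacobian of $\pi_1$ is comparable in modulus to a monomial in the $|s_i|$,
while $D\pi_1$ and $D\pi_2$ are bounded. So (i) follows from (\ref{si}) and
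Cramer's rule.

For (ii), let $\delta=\dist(x,I^+)$ (or $\delta=1$ if $I^+$ is empty), and fix a
small $c>0$. If $|x-y|\ge c\delta$, then $\lambda(x,y)\le C\ell^+(x)$ and we are
done. Otherwise $x$ and $y$ are joined by a path of length at most $C|x-y|$ which
stays within $\delta/2$ of $x$. Then $y'=fy$, and $\ell^+\le C\ell^+(x)$ along the
path. By (i), $|fx-y'|\le e^{C\ell^+(x)}|x-y|$, which is (ii).

For (iii), let $\alpha$ be a harmonic $(1,1)$-form, and let $\alpha'$ be the
harmonic form in the class $f^*\{\alpha\}$. The class of
$\pi_2^*\alpha-\pi_1^*\alpha'$ is killed by $\pi_{1*}$, so it is a combination of
the classes of the $E_i$. By the $dd^c$-Lemma and the Poincar\'e--Lelong formula,
this form equals $dd^c(\sum a_i\log|s_i|+\text{smooth})$ off $\bigcup E_i$. We do
this for a basis of harmonic forms and apply (\ref{si}). The result is that
$$
f^*\alpha_S=\alpha_{f^*S}+dd^c\gamma\quad\text{on } X-I^+,
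\qquad |\gamma|\le C\norm S\ell^+,
$$
with $\gamma$ smooth on $X-I^+$. It follows that $u_{f^*S}$ and $u_S\circ f+\gamma$
have the same $dd^c$ on $X-I^+$, so they differ there by a constant. Integrating
over a fixed ball near which $f$ is biholomorphic, and using (a), we see that
this constant is $O(\norm S)$.
\end{proof}

\section{Indeterminacy Orbits and Green Functions}
\noindent By (\ref{AS}), the points $f^{-n}p$ for $p\in I^+$ and $f^nq$ for
$q\in I^-$ are well defined for all $n\ge0$. We introduce the functions
$$
G^\pm(x):=\sum_{n\ge0}\rho^{-n}\ell^\pm(f^{\pm n}x),\qquad
V^\pm(x):=\sum_{p\in I^\pm}\sum_{n\ge0}\rho^{-n}\lambda(x,f^{\mp n}p).
$$
If the forward orbit of $x$ reaches $I^+$, we put $G^+(x)=\infty$. In this case
$x=f^{-n}p$ for some $p\in I^+$, so $V^+(x)=\infty$ as well. The same convention
applies to $G^-$. Since $I^\pm$ are finite, condition (\ref{BD}) says exactly that
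$G^+$ is finite on $I^-$.

\begin{prop}\label{gG}
$|g^\pm|\le CG^\pm$ everywhere on $X$.
\end{prop}

\begin{proof}
Since $g^+\le C$ and $G^+\ge1$, we need only a lower bound for $g^+(x)$ when
$G^+(x)<\infty$. Put $S_n=f^{n*}\beta$. By Theorem \ref{DF}, $\rho^{-n}S_n$ converges
to a positive multiple of $\mu^+$, and in particular $\norm{S_n}\le C\rho^n$. We have
$u_{S_0}=0$, so $n$ applications of Lemma \ref{onestep}(iii) give
$$
u_{S_n}(x)\ge-B\sum_{j<n}\norm{S_{n-1-j}}\ell^+(f^jx)\ge-C\rho^nG^+(x).
$$
Now divide by $\rho^n$ and use (b). The proof for $g^-$ is the same.
\end{proof}

From now on we assume (\ref{BD}). The first assertion below, that (\ref{BD}) is
symmetric in $f$ and $f^{-1}$, is due to Diller [Dil1, Theorem 5.2]. Here it comes
from the same inequality as the second. Lipschitz bounds are iterated in a
similar way in [DG, \S3], in order to estimate moduli of continuity.

\begin{prop}\label{GV}
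$G^-$ is finite on $I^+$, and $G^\pm\le C+V^\pm$ everywhere on $X$.
\end{prop}

\begin{proof}
Let $p\in I^+$, and suppose that the forward orbit of $x$ avoids $I^+$. We apply
Lemma \ref{onestep}(ii) for $f^{-1}$ at the points $p,f^{-1}p,\dots,f^{1-n}p$ in
turn, and find that
$$
\lambda(f^nx,p)\le\lambda(x,f^{-n}p)+B\sum_{j<n}\ell^-(f^{-j}p).
$$
Multiplying by $\rho^{-n}$ and summing over $n$ and $p$, we obtain the first of
the inequalities
$$
G^+\le C+V^++C\sum_{p\in I^+}G^-(p),\qquad
G^-\le C+V^-+C\sum_{q\in I^-}G^+(q).
$$
The second follows on exchanging $f$ and $f^{-1}$. Its last term is finite by
(\ref{BD}), so $G^-\le C+V^-$. Moreover,
$$
\sum_{p\in I^+}V^-(p)=\sum_{p\in I^+}\sum_{q\in I^-}\sum_{n\ge0}
\rho^{-n}\lambda(f^nq,p)\le\sum_{q\in I^-}G^+(q)<\infty.
$$
Thus $G^-$ is finite on $I^+$, and the first inequality becomes $G^+\le C+V^+$.
\end{proof}

Propositions \ref{gG} and \ref{GV} together give (\ref{minorant}). Our hypotheses
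are now known to be symmetric in $f$ and $f^{-1}$, so it will be enough to prove
each statement for one choice of sign.

\begin{cor}\label{L1}
We have $g^\pm\in L^1(\sigma_S)$ for every positive, closed $S$, and the measures
$\sigma^\pm$ do not charge thin sets. Further, $\rho^{-n}g^+\circ f^n\to0$ almost
everywhere with respect to volume.
\end{cor}

\begin{proof}
By Lemma \ref{jensen}, $V^+\in L^1(\sigma_S)$, so $G^+$ and $g^+$ also belong to
$L^1(\sigma_S)$. Taking $S=[Z]$, we see that $g^+$ is not identically $-\infty$ on any
curve $Z$. By (d), $\sigma^+$ charges no curve, and by Lemma \ref{jensen} it charges
no point. Taking $S=\beta$, we see that $G^+(x)<\infty$ for almost every $x$. For such
$x$, the quantity $\rho^{-n}|g^+(f^nx)|$ is at most $C\rho^{-n}G^+(f^nx)$, which is
$C$ times the tail of a convergent series.
\end{proof}

\section{Energy}
\noindent We say that a real function $\varphi$ is \emph{generically smooth} if it
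is defined and smooth outside a thin set $Z$. For such a function we put
$$
|\varphi|_\pm:=\left(\int_{X-Z}d\varphi\wedge d^c\varphi\wedge\mu^\pm\right)^{1/2}
\in[0,\infty].
$$
By Corollary \ref{L1}, this does not depend on $Z$. Since $\mu^\pm$ is positive, the
Schwarz and triangle inequalities hold. For each $n\in\Z$, the map $f^n$ is a
biholomorphism between the complements of two thin sets, and there
\begin{equation}\label{local}
f^{n*}\mu^\pm=\rho^{\pm n}\mu^\pm .
\end{equation}
A change of variables therefore gives
\begin{equation}\label{scale}
|\varphi\circ f^n|_\pm=\rho^{\mp n/2}|\varphi|_\pm,\qquad n\in\Z.
\end{equation}
The following standard cutoff functions let us ignore thin sets when we integrate
by parts.

\begin{lem}\label{cutoff}
Let $Z$ be thin. There are smooth functions $\chi_k:X\to[0,1]$ which vanish near
$Z$, tend to $1$ on $X-Z$, and satisfy $|\chi_k|_\pm\to0$. If $\varphi$ is bounded and
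smooth on $X-Z$, and $|\varphi|_\pm<\infty$, then $|\chi_k\varphi-\varphi|_\pm\to0$.
\end{lem}

\begin{proof}
Choose a quasi-psh function $v\le0$ which is smooth off $Z$ and tends to $-\infty$
at $Z$. (Add up terms $\log|s|$ for the curves in $Z$ and cut-off logarithms for its
isolated points.) Let $m$ be smooth, convex and increasing, with $m=0$ on
$(-\infty,-1]$ and $m(0)=1$, and put $\chi_k=m(v/k)$. Then
$dd^c\chi_k\ge-(C/k)\beta$, so
$$
|\chi_k|_\pm^2=-\int\chi_k\,dd^c\chi_k\wedge\mu^\pm\le C/k.
$$
The last assertion follows from
$d(\chi_k\varphi-\varphi)=\varphi\,d\chi_k-(1-\chi_k)\,d\varphi$ and dominated
convergence.
\end{proof}

\begin{lem}\label{logenergy}
If $p\in I^+$, $n\ge0$ and $a=f^{-n}p$, then $|\lambda_a|_-\le C\rho^{n/2}$. In
particular, $|\ell^+|_-<\infty$.
\end{lem}

\begin{proof}
The gradient of $\lambda_a$ is $O(|x-a|^{-1})$. So Lemma \ref{jensen} and Propositions
\ref{gG} and \ref{GV} give
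$$
|\lambda_a|_-^2\le C(1+|g^-(a)|)\le CG^-(f^{-n}p)\le C\rho^nG^-(p)\le C\rho^n.
$$
\end{proof}

Note that $\lambda_a$ is the increasing limit, as $\epsilon\downarrow0$, of the smooth
functions $\lambda_{a,\epsilon}=-\frac12\log(|x-a|^2+\epsilon)$, and that
$|\lambda_{a,\epsilon}|_-\le|\lambda_a|_-$. We now bound the energy of $g^+$ by comparing
it with $V^+$. Comparison principles of this kind are also used in [BD, \S3] and
[DDG].

\begin{thm}\label{energy}
Let $g_k$ be smooth functions decreasing to $g^+$, with $dd^cg_k\ge-A\beta$. Then
$\sup_k|g_k|_-<\infty$.
\end{thm}

\begin{proof}
After subtracting a constant we have $0\le-g_k\le C(1+V^+)$. The measure
$\nu_k=(A\beta+dd^cg_k)\wedge\mu^-$ is positive and has mass $A\norm{\mu^-}$. For smooth
$\varphi$, Stokes' Theorem and the Schwarz inequality give
$$
\int\varphi\,\nu_k\le A\int\varphi\,\sigma^-+|\varphi|_-|g_k|_- .
$$
We take $\varphi=\lambda_{a,\epsilon}$, with $a=f^{-n}p$ and $p\in I^+$, and let
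$\epsilon\to0$. By Lemmas \ref{jensen} and \ref{logenergy},
$\int\lambda_a\,\nu_k\le C+C\rho^{n/2}|g_k|_-$. Since $\sum\rho^{-n}\rho^{n/2}<\infty$, we
conclude that
$$
|g_k|_-^2=\int(-g_k)\,dd^cg_k\wedge\mu^-\le\int(-g_k)\,\nu_k
\le C\int(1+V^+)\,\nu_k\le C+C|g_k|_- ,
$$
with $C$ independent of $k$.
\end{proof}

\section{The Invariant Measure}
\noindent By Corollary \ref{L1}, $g^\pm\in L^1(\sigma^\mp)$. So the wedge product
$$
\mu=\mu^+\wedge\mu^-:=\omega^+\wedge\mu^-+dd^c(g^+\mu^-)
$$
is defined in the classical sense. If $u,v<0$ are local potentials for $\mu^+,\mu^-$,
then $\mu=dd^c(u\,dd^cv)$. We recall why this is positive and symmetric in the two
factors. For a radial mollifier $\kappa_\epsilon$ and a test function $\varphi$,
$$
\int(u*\kappa_\epsilon)\,dd^c\varphi\wedge dd^cv
=\int\varphi\,dd^c(u*\kappa_\epsilon)\wedge dd^cv
=\int\big((v\,dd^c\varphi)*\kappa_\epsilon\big)\wedge dd^cu .
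$$
The middle term is nonnegative when $\varphi\ge0$. We have
$u\le u*\kappa_\epsilon\le0$ and $u*\kappa_\epsilon\to u$ pointwise, and the same holds for
$v$. So dominated convergence applies to the outer terms, and shows that
$dd^c(u\,dd^cv)=dd^c(v\,dd^cu)\ge0$. The total mass of $\mu$ is
$\theta^+\cdot\theta^-=1$.

\begin{thm}\label{main}
The measure $\mu$ does not charge thin sets. There is a constant $C$ such that
\begin{equation}\label{star}
\left|\int\varphi\,\mu-\int\varphi\,\omega^\pm\wedge\mu^\mp\right|\le C|\varphi|_\mp
\end{equation}
for every bounded, generically smooth function $\varphi$.
\end{thm}

\begin{proof}
Choose $g_k\downarrow g^+$ as in (c). If $\varphi$ is smooth on $X$, then
$$
\int\varphi\,\mu-\int\varphi\,\omega^+\wedge\mu^-
=\lim_{k\to\infty}\int g_k\,dd^c\varphi\wedge\mu^-
=-\lim_{k\to\infty}\int d\varphi\wedge d^cg_k\wedge\mu^-,
$$
and (\ref{star}) follows from Theorem \ref{energy} and the Schwarz inequality. Now let
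$Z$ be thin, and let $\chi_k$ be as in Lemma \ref{cutoff}. Applying (\ref{star}) to
$1-\chi_k$, we get
$$
\mu(Z)\le C\int(1-\chi_k)\,\sigma^-+C|\chi_k|_-\longrightarrow C\sigma^-(Z)=0.
$$
Finally, if $\varphi$ is bounded and smooth off $Z$, with $|\varphi|_-<\infty$, we apply
(\ref{star}) to $\chi_k\varphi$ and let $k\to\infty$.
\end{proof}

\begin{cor}\label{invariant}
The measure $\mu$ is $f$-invariant, and $\ell^\pm\in L^1(\mu)$.
\end{cor}

\begin{proof}
The expression $dd^c(u\,dd^cv)$ is local, bilinear and preserved by biholomorphisms.
So (\ref{local}) gives $f^*\mu=\rho\rho^{-1}\mu=\mu$ outside thin sets, and these are
null for $\mu$. For $p\in I^+$, (\ref{star}) and Lemmas \ref{jensen} and \ref{logenergy}
show that $\int\lambda_{p,\epsilon}\,\mu$ is bounded above as $\epsilon\to0$. Thus
$\lambda_p\in L^1(\mu)$.
\end{proof}

\section{Mixing}
\noindent In this section we fix a smooth function $\psi:X\to[0,1]$ and write
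$\psi_n=\psi\circ f^n$. By (\ref{scale}), $|\psi_n|_+=\rho^{-n/2}|\psi|_+$.

\begin{lem}\label{cluster}
Every cluster value of the sequence $\psi_n\mu^+$ is a constant multiple of $\mu^+$.
\end{lem}

\begin{proof}
Let $K$ be the set of cluster values, and let $S\in K$. Then $0\le S\le\mu^+$. If $\eta$
is a smooth $1$-form, Stokes' Theorem, which applies by Lemma \ref{cutoff}, gives
$$
\left|\int\psi_n\,d\eta\wedge\mu^+\right|
=\left|\int d\psi_n\wedge\eta\wedge\mu^+\right|\le C_\eta|\psi_n|_+\to0 .
$$
So all elements of $K$ are closed.

Suppose that $\psi_{n_i}\mu^+\to S$, and fix $k\ge1$. Passing to a subsequence, we may
assume that $\psi_{n_i-k}\mu^+$ converges to some $S_k\in K$. By (\ref{local}),
\begin{equation}\label{Sk}
S=\rho^{-k}f^{k*}S_k
\end{equation}
outside a thin set. Both sides lie between $0$ and $\mu^+$, which does not charge thin
sets, so (\ref{Sk}) holds on $X$.

By Theorem \ref{DF}, the operators $\rho^{-k}f^{k*}$ on $H^{1,1}(X,\R)$ converge to a
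projection onto $\R\theta^+$. The classes $\{S_k\}$ are bounded, so (\ref{Sk}) gives
$\{S\}=c\theta^+$ for some $c\in[0,1]$. This argument applies to every element of $K$.
Thus $\{S_k\}$ is also a multiple of $\theta^+$, and by (\ref{Sk}) it equals $c\theta^+$.

Now put $w=u_S-cg^+$ and $w_k=u_{S_k}-cg^+$, so that $dd^cw=S-c\mu^+$ and
$dd^cw_k=S_k-c\mu^+$. By (a), the functions $u_{S_k}$ and $u_{\mu^+-S_k}=g^+-u_{S_k}$ are
bounded above uniformly in $k$. Hence $|w_k|\le C+2|g^+|$, and Corollary \ref{L1} shows
that $\rho^{-k}w_k\circ f^k\to0$ almost everywhere. On the other hand, (\ref{Sk}) shows
that $dd^c(w-\rho^{-k}w_k\circ f^k)=0$ outside a finite set, so this difference is almost
everywhere constant. Letting $k\to\infty$, we find that $w$ is almost everywhere
constant. Thus $S=c\mu^+$.
\end{proof}

\begin{thm}\label{mixing}
The system $(f,\mu)$ is mixing.
\end{thm}

\begin{proof}
Let $\Phi$ be bounded and generically smooth. We apply (\ref{star}) to $\Phi\circ f^m$,
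and use (\ref{scale}) and the invariance of $\mu$ to obtain
\begin{equation}\label{starm}
\left|\int\Phi\,\mu-\int(\Phi\circ f^m)\,\omega^-\wedge\mu^+\right|
\le C\rho^{-m/2}|\Phi|_+ .
\end{equation}
With $\Phi=\psi$, this shows that $\int\psi_m\,\omega^-\wedge\mu^+\to c:=\int\psi\,\mu$. Since
$\int\omega^-\wedge\mu^+=1$, Lemma \ref{cluster} implies that $\psi_n\mu^+\to c\mu^+$. The
$\psi_n$ are uniformly bounded, and continuous functions are dense in $L^1(\sigma^+)$.
Therefore $\psi_n\to c$ in the weak* topology of $L^\infty(\sigma^+)$.

Let $\varphi$ be smooth, and take $\Phi=\varphi\psi_n$ in (\ref{starm}). The energies
$|\varphi\psi_n|_+$ are bounded in $n$, so
$$
\int\varphi\psi_n\,\mu=\int\psi_{n+m}\,(\varphi\circ f^m)\,\omega^-\wedge\mu^+
+O(\rho^{-m/2})
$$
uniformly in $n$. For fixed $m$, the measure $(\varphi\circ f^m)\,\omega^-\wedge\mu^+$ has a
bounded density with respect to $\sigma^+$. So as $n\to\infty$, the integral on the right
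tends to $c\int(\varphi\circ f^m)\,\omega^-\wedge\mu^+$. By (\ref{starm}) again, this limit
is $c\int\varphi\,\mu+O(\rho^{-m/2})$. Since $m$ is arbitrary,
$$
\lim_{n\to\infty}\int\varphi\,(\psi\circ f^n)\,\mu=\int\varphi\,\mu\cdot\int\psi\,\mu .
$$
This suffices, because smooth functions are dense in $L^2(\mu)$.
\end{proof}

\section{Lyapunov Exponents}
\noindent We first check that the exponents exist, and then we estimate them with one
more application of (\ref{star}).

\begin{prop}\label{integrable}
The function $\log\norm{Df^n}$ belongs to $L^1(\mu)$ for every $n\in\Z$.
\end{prop}

\begin{proof}
Outside a thin set we have $\norm{D_xf}\,\norm{D_{fx}f^{-1}}\ge1$. So Lemma
\ref{onestep}(i) and the chain rule give, for $n\ge1$,
\begin{equation}\label{chain}
-B\sum_{j=1}^{n}\ell^-\circ f^j\le\log\norm{Df^n}\le B\sum_{j=0}^{n-1}\ell^+\circ f^j .
\end{equation}
Both bounds are integrable by Corollary \ref{invariant}. The case $n<0$ is symmetric.
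\end{proof}

Since $\mu$ is ergodic, the theorems of Oseledec and Kingman (see [KH, Supplement])
now show that the two Lyapunov exponents exist, are finite, and are given by
\begin{equation}\label{exponents}
\chi^\pm=\pm\lim_{n\to\infty}\frac1n\int\log\norm{Df^{\pm n}}\,\mu .
\end{equation}

\begin{lem}\label{birkhoff}
Let $N\ge1$, and let $h\in L^1(\mu)$ be generically smooth and bounded below, with
$|h|_-<\infty$. If $f^{N*}\beta\le e^h\beta$ outside a thin set, then
$\int h\,\mu\ge N\log\rho$.
\end{lem}

\begin{proof}
Put $F=f^N$, $R=\rho^N$ and $h_n=\sum_{j<n}h\circ F^j$. Outside a thin set we have
$F^{n*}\beta\le e^{h_n}\beta$. By (\ref{scale}),
$$
|h_n|_-\le\sum_{j<n}R^{j/2}|h|_-\le CR^{n/2},
$$
where here and below $C$ is independent of $n$. The function
$$
\Phi:=\log\left(1+R^ne^{-h_n}\right)
$$
is bounded and generically smooth, and it satisfies
$$
0\le\Phi\le R^ne^{-h_n},\qquad \Phi\ge n\log R-h_n,\qquad |\Phi|_-\le|h_n|_- .
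$$
We apply (\ref{star}) to $\Phi\circ F^{-n}$, and then change variables using
(\ref{local}) and (\ref{scale}). With all integrals taken outside thin sets, we get
\begin{align*}
n\log R-n\int h\,\mu
&\le\int\Phi\,\mu=\int(\Phi\circ F^{-n})\,\mu\\
&\le C\int(\Phi\circ F^{-n})\,\beta\wedge\mu^-+C|\Phi\circ F^{-n}|_-\\
&=CR^{-n}\int\Phi\,F^{n*}\beta\wedge\mu^-+CR^{-n/2}|\Phi|_-\\
&\le C\int\beta\wedge\mu^-+C .
\end{align*}
Now divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{lyapunov}
For every $N\ge1$ we have $\int\log\norm{Df^{\pm N}}\,\mu\ge\frac N2\log\rho$.
Consequently $\chi^+\ge\frac12\log\rho$ and $\chi^-\le-\frac12\log\rho$.
\end{thm}

\begin{proof}
Put $L=2B\sum_{j<N}\ell^+\circ f^j$. Then $L\ge0$ and $L\in L^1(\mu)$, and $|L|_-<\infty$ by
Lemma \ref{logenergy} and (\ref{scale}). By (\ref{chain}), the function
$w=2\log\norm{Df^N}-L$ is continuous and nonpositive outside a thin set $Z$. If we set
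$w=0$ on $Z$, then $w$ is upper semicontinuous on $X$, so it is the decreasing limit of
smooth functions $w_k$. Since $f^{N*}\beta\le\norm{Df^N}^2\beta$, Lemma \ref{birkhoff}
applies to $h=w_k+L$. By monotone convergence,
$$
2\int\log\norm{Df^N}\,\mu=\lim_{k\to\infty}\int(w_k+L)\,\mu\ge N\log\rho .
$$
The estimate for $f^{-N}$ follows by symmetry, and (\ref{exponents}) gives the bounds on
$\chi^\pm$.
\end{proof}

The Theorem of the Introduction is the combination of Corollaries \ref{L1} and
\ref{invariant}, Proposition \ref{integrable}, and Theorems \ref{main}, \ref{mixing} and
\ref{lyapunov}. Its constant cannot be improved. If $E$ is an elliptic curve and $f$ is
the automorphism of $E\times E$ given by a matrix in $SL(2,\Z)$ with an eigenvalue $t>1$,
then $\rho=t^2$ and $\chi^\pm=\pm\log t$.

\bigskip
\centerline{\bf References}
\medskip

[BD] E. Bedford and J. Diller, Energy and invariant measures for birational surface
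maps, Duke Math. J. 128 (2005), 331--368. Section numbers refer to arXiv:math/0310002.
\smallskip

[BS1] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf{C}^2$: currents,
equilibrium measure and hyperbolicity, Invent. Math. 103 (1991), 69--99.
\smallskip

[BS2] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf{C}^2$. III.
Ergodicity, exponents and entropy of the equilibrium measure, Math. Ann. 294 (1992),
395--420.
\smallskip

[BT] E. Bedford and B.A. Taylor, Variational properties of the complex
Monge-Amp\`ere equation I. Dirichlet principle, Duke Math. J. 45 (1978), 375--403.
\smallskip

[BK] Z. B{\l}ocki and S. Ko{\l}odziej, On regularization of plurisubharmonic functions
on manifolds, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.
\smallskip

[C] S. Cantat, Dynamique des automorphismes des surfaces K3, Acta Math. 187 (2001),
1--57.
\smallskip

[Dem] J.-P. Demailly, {\sl Complex Analytic and Differential Geometry}, online book,
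Institut Fourier, 2012.
\smallskip

[DT] H. De Th\'elin, Sur les exposants de Lyapounov des applications m\'eromorphes,
Invent. Math. 172 (2008), 89--116.
\smallskip

[DV] H. De Th\'elin and G. Vigny, Entropy of meromorphic maps and dynamics of birational
maps, M\'em. Soc. Math. Fr. 122 (2010).
\smallskip

[Dil1] J. Diller, Dynamics of birational maps of $\mathbf{P}^2$, Indiana Univ. Math. J.
45 (1996), 721--772.
\smallskip

[Dil2] J. Diller, Invariant measure and Lyapunov exponents for birational maps of
$\mathbf{P}^2$, Comment. Math. Helv. 76 (2001), 754--780.
\smallskip

[DDG] J. Diller, R. Dujardin and V. Guedj, Dynamics of meromorphic mappings with small
topological degree II: Energy and invariant measure, Comment. Math. Helv. 86 (2011),
277--316.
\smallskip

[DF] J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces, Amer. J. Math.
123 (2001), 1135--1169.
\smallskip

[DG] J. Diller and V. Guedj, Regularity of dynamical Green's functions, Trans. Amer.
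Math. Soc. 361 (2009), 4783--4805.
\smallskip

[DS] T.-C. Dinh and N. Sibony, Decay of correlations and the central limit theorem for
meromorphic maps, Comm. Pure Appl. Math. 59 (2006), 754--768.
\smallskip

[Duj] R. Dujardin, Laminar currents and birational dynamics, Duke Math. J. 131 (2006),
219--247.
\smallskip

[Fav] C. Favre, Points p\'eriodiques d'applications birationnelles de $\mathbf{P}^2$,
Ann. Inst. Fourier (Grenoble) 48 (1998), 999--1023.
\smallskip

[Gue] V. Guedj, Dynamics of polynomial mappings of $\mathbf{C}^2$, Amer. J. Math. 124
(2002), 75--106.
\smallskip

[GZ] V. Guedj and A. Zeriahi, {\sl Degenerate Complex Monge-Amp\`ere Equations}, EMS
Tracts in Mathematics 26, 2017.
\smallskip

[JR] M. Jonsson and P. Reschke, On the complex dynamics of birational surface maps
defined over number fields, J. Reine Angew. Math. 744 (2018), 275--297.
\smallskip

[KH] A. Katok and B. Hasselblatt, {\sl Introduction to the Modern Theory of Dynamical
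Systems}, Cambridge University Press, 1995.
\smallskip

[Sib] N. Sibony, Dynamique des applications rationnelles de $\mathbf{P}^k$, in
{\sl Dynamique et g\'eom\'etrie complexes}, Panor. Synth\`eses 8 (1999), 97--185.

\end{document}
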